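\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[$\pi_1$-small divisors without harmonic maps]{$\pi_1$-small divisors and linear representations, without harmonic maps}
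\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao, extending a theorem of Lasell and Ramachandran, proved that a sufficiently positive $\pi_1$-small divisor on a quasi-projective variety forces every linear representation of the fundamental group to have finite image. We give an elementary proof. Harmonic maps, Higgs bundles and variations of Hodge structure are replaced by Riemann--Roch, classical invariant theory, the maximum principle and Lagrange interpolation.
\end{abstract}

\maketitle

\section{Introduction}

By the Lefschetz theorem, an ample curve carries the whole fundamental group of a smooth projective surface. Normalizing the curve destroys the loops that pass through its singular points, and it is much less clear what survives. Nori \cite{Nor83} asked about the extreme case.

\begin{question}
Must a smooth projective surface that contains a rational curve of positive self-intersection have finite fundamental group?
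\end{question}

Lasell and Ramachandran \cite{LR96} showed that all complex linear representations of such a group have finite image. Hao \cite{Hao21} extended this to open varieties of any dimension, in the following setting.

Let $X$ be a smooth projective variety of dimension $d\ge2$, let $D=\sum D_a$ be a simple normal crossing divisor, and put $U=X-D$. Let $Y=\sum n_iY_i$ be a divisor having no component in common with $D$, and let $\widehat Y_i^o$ be a desingularization of $Y_i^o=Y_i\cap U$.

\begin{theorem}[Hao]\label{thm:main}
Assume that
\begin{enumerate}
\item $Y$ is $\pi_1$-small on $U$: each map $\pi_1(\widehat Y_i^o)\to\pi_1(U)$ has finite image;
\item $Y$ meets $D$ mildly: $\dim (Y_i\cap D_a\cap D_b)\le d-3$ for all $i$ and all $a\ne b$;
\item $Y^2\cdot H^{d-2}>0$ for some ample divisor $H$.
\end{enumerate}
Then every representation $\rho\colon\pi_1(U)\to\GL_m(\C)$ has finite image.
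\end{theorem}

Hao's proof follows \cite{LR96} and \cite{Zuo99}. It uses harmonic maps to buildings \cite{GS92,JZ97} and their spectral covers to obtain rigidity and integrality. It then uses Mochizuki's correspondence \cite{Moc06} and Zuo's semi-negativity theorem \cite{Zuo00} to obtain unitarity. More general forms of the theorem of Lasell and Ramachandran have since appeared in \cite[Theorem 8.2]{Bru23}, \cite{DL23} and \cite[Theorem C]{Liu26}, and Shafarevich morphisms are now available for all complex local systems \cite{BBT24}. All of these works rest on pluriharmonic maps to symmetric spaces and buildings, as do all earlier proofs known to us, even for $D=\emptyset$.

In this article we prove Theorem \ref{thm:main} without that theory. A single argument treats complex and $p$-adic absolute values, and it needs neither semisimplicity nor rigidity. A routine reduction places $Y$ on a surface, away from the boundary, with the flat bundle $E$ trivial on each component of $Y$. It then suffices to bound the monodromy of $E$ over an arbitrary local field.

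Let $L$ be a positive line bundle defined by a divisor supported on $Y$. Riemann--Roch provides a large tuple $s$ of sections of $\Sym^nE\otimes L^c$, with $c$ fixed and $n\to\infty$. Its Taylor coefficients $s_\alpha$ at a point $o\in Y$ have size at most $C_\alpha^n$. For every loop $\gamma$ in $Y$, the vector $\gamma s(o)$ is a fixed linear combination of the $s_\alpha$. So the whole problem is to make $C_\alpha$ independent of $\alpha$. The invariants of $s$ are scalar sections, and their growth is easy to control. Hence at each point near $o$ some change of frame makes $s$ small. There are few candidates for this change of frame, so one of them works at many points, and interpolation carries the bound over to every $s_\alpha$.

\begin{remark}
(a) The simplification lies in what the proof depends on. Beyond textbook material it uses only the classical facts listed in Section \ref{sec:quoted}. In exchange it needs the positivity of $Y$, and it does not recover the results of \cite{LR96,Bru23,Liu26} on arbitrary subvarieties.

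(b) Several devices are borrowed. Applying Riemann--Roch to high symmetric powers goes back to Bogomolov \cite{Bog78}, and returning from a symmetric power to the bundle by invariant theory is in the spirit of \cite{RR84}. Napier and Ramachandran \cite{NR98} compared global sections with sections on a formal neighbourhood to prove weak Lefschetz theorems. Lemma \ref{lem:doubling} is an estimate of Siegel--Andreotti type \cite{And63}. Lemma \ref{lem:KN} is a coarse form of the Kempf--Ness theorem \cite{KN79} and of its $p$-adic analogue \cite{Bur92,Mac14}. Passing to local fields follows Tits \cite{Tit72}.
\end{remark}

\subsection*{Notation}
\begin{itemize}
\item $K$ is $\C$ or a finite extension of $\Q_p$, with $|p|=1/p$. Polydiscs and suprema are taken over the algebraic closure $\overline K$.
\item For a fixed $r\ge 2$ we put $W_n=\Sym^nK^r$ and $N=\dim W_n$. We view a tuple $v\in W_n^M$ as an $N\times M$ matrix in the monomial basis.
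\item The norm of a vector or a matrix is the largest absolute value of an entry.
\item $C$ is a constant that may change at each occurrence. It depends only on $K$, $r$ and the fixed geometric data, and never on $n$. For example, $\|gv\|\le (C\|g\|)^n\|v\|$ for $g\in\GL_r(\overline K)$ and $v\in W_n^M$.
\end{itemize}

\section{Preliminaries}

\subsection{Classical results}\label{sec:quoted}
We use the following facts.
\begin{itemize}
\item[(F1)] If $U$ is a smooth connected variety, $f\colon U\to\PP^a$ is a morphism and $\Lambda$ is a general linear subspace of codimension less than $\dim f(U)$, then $\pi_1(f^{-1}\Lambda)\to\pi_1(U)$ is onto \cite[Theorem 1.1]{FL81}.
\item[(F2)] On a smooth projective surface, an effective divisor that has positive degree on each of its components has a base point free multiple \cite[Theorem III.4.2]{Har70}.
\item[(F3)] Local systems on $U=X-D$ correspond, compatibly with tensor operations, to algebraic bundles with regular flat connection. Such a bundle extends to a bundle $\overline W$ on $X$ with logarithmic connection, whose residues $\Theta_a$ along $D_a$ have eigenvalues with real part in $[0,1)$ \cite{Del70}. If $X$ is a surface, then $c_1(\overline W)=-\sum\tr(\Theta_a)D_a$ and
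\[
2\ch_2(\overline W)=\sum_a\tr(\Theta_a^2)\,D_a^2+2\sum_{a<b}\ \sum_{x\in D_a\cap D_b}\tr(\Theta_a\Theta_b)(x),
\]
see \cite[Appendix B]{EV86}.
\item[(F4)] A finitely generated subgroup of $\GL_m(\C)$ has a subgroup of finite index in which no element has a root of unity other than $1$ as an eigenvalue \cite[Theorem 6.11]{Rag72}. Such a subgroup is torsion free.
\item[(F5)] If $\lambda\neq0$ lies in a finitely generated field of characteristic $0$ and is not a root of unity, then that field embeds in some $K$ with $|\lambda|\ne1$ \cite[Lemma 4.1]{Tit72}.
\item[(F6)] If $K$ is $p$-adic and $a\in\overline K$, then some $b\in K$ satisfies $|a-b|\le p^2\max_\sigma|\sigma a-a|$, where $\sigma$ runs over the Galois group \cite[Proposition 1]{Ax70}.
\item[(F7)] Let $K'$ be a $p$-adic field. Any two ultrametric norms on $K'^r$ have a common orthogonal basis $(f_i)$. The norms $\nu$ of volume one, meaning $\prod\nu(f_i)=|\det(f_i)|$, form a complete CAT(0) space in which the $\log\nu(f_i)$ vary linearly along geodesics \cite{GI63,BT84}. A finite group of isometries that preserves a nonempty closed convex subset fixes a point of it \cite[II.2.8]{BH99}.
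\end{itemize}

\subsection{Symmetric powers and their invariants}
Put $\delta=\frac13(2r)^{1-r}$. The first lemma says that a tuple which nearly spans $W_n$ cannot be small in two distant frames.

\begin{lemma}\label{lem:minor}
Let $n\geq1$, $(1-\delta)N\le M\le N$, $v\in W_n^M$, $g\in\SL_r(K)$ and $A\ge0$. If $\|v\|\le e^{An}$ and $\|gv\|\le e^{An}$, then every $M\times M$ minor of $v$ has absolute value at most
\[
\exp\bigl(nN(A+C-\delta\log\|g\|)\bigr).
\]
\end{lemma}

\begin{proof}
Write $g=\kappa a\kappa'$ with $\kappa,\kappa'$ in the standard maximal compact subgroup and $a$ diagonal, $|a_1|\ge\dots\ge|a_r|$. Then $\|g\|\le C|a_1|$ and $|a_r|\ge|a_1|^{1-r}$. There are at least $3\delta N$ monomials whose degree in the last $r-1$ variables is at most $n/2r$, and $a$ multiplies each of them by a scalar of size at least $|a_1|^{n/2}$.

So all entries of $\kappa'v$ are at most $C^ne^{An}$, and in $3\delta N$ rows they are at most $C^ne^{An}|a_1|^{-n/2}$. An $M\times M$ minor of $\kappa' v$ involves at least $2\delta N$ of these rows. It is therefore at most $M!\,(C^ne^{An})^M|a_1|^{-\delta nN}$. By the Cauchy--Binet formula, returning to $v$ costs a factor $C^{nN}$.
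\end{proof}

For a polynomial $f$ on $W_n^M$, let $\|f\|$ be its supremum on the unit polydisc.

\begin{lemma}\label{lem:KN}
Let $n\ge1$, $v\in W_n^M$ and $A>0$. Suppose that $|I(v)|\le A^{\deg I}\|I\|$ for all homogeneous $\SL_r$-invariant polynomials $I$ over $K$. Then $\|gv\|\le C^nA$ for some $g\in\SL_r(K)$.
\end{lemma}

\begin{proof}
The Reynolds operator $\cR$ satisfies $\|\cR f\|\le C_0^{nj}\|f\|$ for $f$ homogeneous of degree $j\geq1$, with $C_0$ depending only on $K$ and $r$. Over $\C$ this holds because $\cR$ averages over $SU(r)$. Over a $p$-adic field it follows from Cayley's $\Omega$-process \cite[\S4.3]{Stu93}. Namely, $\cR f=0$ unless $nj=ru$ with $u\in\Z$, and then
\[
\cR f(x)=\Omega^u\bigl(f(gx)\bigr)\Big/\prod_{i=0}^{r-1}\frac{(u+i)!}{i!},\qquad\Omega=\det(\partial/\partial g_{ab}).
\]
Here $\Omega$ has integer coefficients, and the denominator has $p$-adic valuation at most $r(u+r)$.

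Choose $b\in|K^*|$ with $2C_0^nA\le b\le C^nA$, and let $B$ be the closed polydisc of radius $b$. Suppose that the Zariski closure $O$ of the orbit of $v$ misses $B$. Generators $h_i$ of the ideal of $O$ then have no common zero on $B$. So $\sum a_ih_i=1$ in the polydisc algebra of $B$, which is the Tate algebra if $K$ is $p$-adic. Approximating the $a_i$ by polynomials gives a polynomial $f$ with $f=1$ on $O$ and $|f|\le\frac14$ on $B$. Its homogeneous parts satisfy $\|f_j\|\le\frac14b^{-j}$. Hence
\[
1=|\cR f(v)|\le\sum_{j\geq0}A^j\|\cR f_j\|\le\tfrac14\sum_{j\ge0}2^{-j},
\]
which is false. The orbit is dense in $O$ for the topology of $\overline K$, so $\|gv\|\le2b$ for some $g\in\SL_r(\overline K)$. This settles the case $K=\C$.

If $K$ is $p$-adic we must make $g$ rational. Let $K'/K$ be a finite Galois extension containing its entries. A norm $\nu$ on $K'^r$ induces a norm on $\Sym^nK'^r$, for which the monomials in an orthogonal basis are orthogonal. So $\log\nu(v)$ is a convex, Galois invariant function of $\nu$. By (F7) there is a Galois invariant norm $\nu$ of volume one with $\nu(v)\le\|gv\|$.

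Let $f_j$ be a $\nu$-shortest vector in $e_j+\langle e_1,\dots,e_{j-1}\rangle$. The $f_j$ are orthogonal, so $\prod\nu(f_j)=1$. We construct by induction $K$-rational vectors $e_j'$ in the same affine spaces with $\nu(e'_j)\le C\nu(f_j)$. Given $e'_1,\dots,e'_{j-1}$, Cramer's rule shows that
\begin{equation}\label{eq:cramer}
|c_i|\,\nu(e_i')\le C\,\nu\Bigl(\sum_{l<j}c_le'_l\Bigr)\qquad(i<j,\ c_l\in K').
\end{equation}
Write $f_j=e_j+\sum_{i<j}a_ie_i'$. Applied to $\sigma f_j-f_j$, this gives $|\sigma a_i-a_i|\,\nu(e_i')\le C\nu(f_j)$ for every Galois automorphism $\sigma$. Replacing each $a_i$ by the approximation in (F6) produces $e_j'$.

Now rescale the $e'_j$ by elements of $K^*$ of product one, so that $C^{-1}\le\nu(e_j')\le C$. The matrix $g'\in\SL_r(K)$ taking this basis to the standard one satisfies $\|g'x\|\le C\nu(x)$ on $K'^r$, by \eqref{eq:cramer} for the full basis. Hence $\|g'v\|\le C^n\nu(v)\le C^nA$.
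\end{proof}

\subsection{Interpolation}

\begin{lemma}\label{lem:interp}
Let $F=\sum F_\alpha z^{\alpha_1}w^{\alpha_2}$ converge and satisfy $|F|\le B$ on the bidisc of radius $|\eta|$, where $\eta\in K^*$. Let $Q\ge2$ and $\ell\geq1$ be integers with $|\eta|Q\le\frac12$, and let $\cG$ be a set of at least $2\ell Q$ points of the grid $\eta^2\{1,\dots,Q\}^2$. Then for $\alpha_1,\alpha_2<\ell$,
\[
|F_\alpha|\,|\eta|^{2|\alpha|}\le Q^{8\ell}\Bigl(\max_{\cG}|F|+8B(|\eta|Q)^\ell\Bigr).
\]
\end{lemma}

\begin{proof}
By Cauchy's estimates, the terms with $\max(\alpha_1,\alpha_2)\ge\ell$ contribute at most $8B(|\eta|Q)^\ell$ on the grid. Discard them. At least $\ell$ rows of the grid contain at least $\ell$ points of $\cG$ each. Apply Lagrange's formula along these rows, and then across them. The integers $1,\dots,Q$ have size at most $Q$ and mutual distances at least $1/Q$ in $K$, so each application loses at most $\ell(2Q^2)^{\ell-1}\le Q^{4\ell}$.
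\end{proof}

\section{$\pi_1$-small divisors on quasi-projective varieties}

We deduce Theorem \ref{thm:main} in Section \ref{sec:main} from the following special case.

\begin{proposition}\label{prop:core}
Let $X$ be a smooth projective surface. Let $Y=\bigcup Y_i$ and $D$ be disjoint simple normal crossing curves, with $Y$ connected and nonempty, and put $U=X-D$. Suppose that $L=\cO_X(\sum m_iY_i)$ is base point free, with $m_i>0$ and $L\cdot Y_i>0$ for all $i$. If $\rho\colon\pi_1(U)\to\SL_r(\C)$ is trivial on every $\pi_1(Y_i)$, then all eigenvalues of all elements of $\rho(\pi_1(U))$ are roots of unity.
\end{proposition}

We keep these hypotheses until the end of Section \ref{sec:bounded}. Let $x_0$ be the section of $L$ with divisor $\sum m_iY_i$, and let $x_1,x_2$ be general sections. The morphism $\pi=(x_0:x_1:x_2)\colon X\to\PP^2$ is surjective, and it contracts exactly the curves disjoint from $Y$, among them $D$. A neighbourhood of $Y$ in $U$ that retracts onto $Y$ contains the preimages of all lines close to $x_0=0$. By (F1), $\pi_1(Y)\to\pi_1(U)$ is therefore onto.

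Let $E$ be the algebraic flat bundle on $U$ attached to $\rho$, with its horizontal volume form. Put
\[
\cH_{n,k}=H^0(U,\Sym^nE\otimes L^k).
\]

\subsection{Counting sections}

\begin{lemma}\label{lem:RR}
If $kL^2>K_X\cdot L$ and $k\geq1$, then $\dim\cH_{n,k}\ge N(\frac12k^2L^2-Ck)$ for all $n$, with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Let $\overline W$ be the extension of $\Sym^nE$ given by (F3). Then $c_1(\overline W)\cdot L=0$, and taking real parts gives $|c_1(\overline W)\cdot K_X|\le CN$. Let $\beta_a$ be the Euclidean norm of the vector of imaginary parts of the eigenvalues of $\Theta_a$. Residues commute where they are both defined, so
\[
\operatorname{Re}\tr(\Theta_a^2)=-\beta_a^2+O(N),\qquad\operatorname{Re}\tr(\Theta_a\Theta_b)\ge-\beta_a\beta_b.
\]
Thus $2\ch_2(\overline W)\ge-(\sum\beta_aD_a)^2-CN\ge-CN$ by the Hodge index theorem. Riemann--Roch gives $\chi(\overline W\otimes L^k)\ge N(\frac12k^2L^2-Ck)$.

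It remains to show that $H^2(\overline W\otimes L^k)=0$. Otherwise $\overline W^\vee\otimes K_X\otimes L^{-k}$ has a nonzero section, vanishing to some order $b_i\ge0$ along each $Y_i$. As $\overline W$ is trivial on $Y_i$, the divisor $K_X-kL-\sum b_jY_j$ has nonnegative degree on every $Y_i$, and hence on $L$. This contradicts $kL^2>K_X\cdot L$.
\end{proof}

\subsection{Taylor coefficients along $Y$}
Put $P_1=Y\cap\{x_2=0\}$, $P_2=Y\cap\{x_1=0\}$ and $P=P_1\cup P_2$. At $q\in P_1$ we trivialize $L$ by $x_1$. As coordinates we take $z=x_2/x_1$ and a local equation $w$ of $Y$. At points of $P_2$ we exchange $x_1$ and $x_2$. At a node of $Y$ we take equations of the two branches as coordinates, and any trivialization of $L$. The nodes and the points of $P$ will be called \emph{marked}.

On each $Y_i$ fix a horizontal frame of $E$ of volume one. It extends uniquely to a horizontal frame on the formal neighbourhood of $Y_i$. At a node, the frames of the two branches differ by a constant matrix in $\SL_r$. Multiplying these matrices along the loops of $Y$ gives the monodromy group $\Gamma=\rho(\pi_1(U))$.

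Suppose that some element of $\Gamma$ has an eigenvalue $\lambda$ that is not a root of unity. All our data, including $\lambda$, are defined over a finitely generated field. By (F5) we may embed it in some $K$ with $|\lambda|\ne1$, and from now on we work over $K$. This does not change $\dim\cH_{n,k}$. The group $\Gamma\subset\SL_r(K)$ is now unbounded, and we shall reach a contradiction by bounding it.

At a marked point of $Y_i$, name the coordinates so that $Y_i=\{w=0\}$. In the frame of $Y_i$, a section $s\in\cH_{n,k}$ has an expansion
\[
s=\sum_\alpha s_\alpha z^{\alpha_1}w^{\alpha_2},\qquad s_\alpha\in W_n.
\]
We call $\alpha_2$ the \emph{order of $s_\alpha$ along $Y_i$}. In this frame, the restriction of $s$ to the thickened curve $bY_i$ is a vector with entries in $H^0(bY_i,L^k)$. That space is finite dimensional and does not depend on $n$. Linear algebra therefore gives the following principle.

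\begin{itemize}
\item[$(*)$] Suppose that a section of $L^k$ on $bY_i$ is determined by certain of its Taylor coefficients. Then every coefficient of $s$ of order less than $b$ along $Y_i$ is a finite linear combination of the corresponding coefficients of $s$, with scalars independent of $n$ and $s$.
\end{itemize}

\begin{lemma}\label{lem:loop}
Fix $k$ and $o\in P$, and write $\Gamma$ in the frame at $o$. For every $\gamma\in\Gamma$ there are finitely many $c_\alpha\in K$ such that
\[
\gamma\, s(o)=\sum c_\alpha s_\alpha\qquad\text{for all $n$ and all $s\in\cH_{n,k}$,}
\]
where the $s_\alpha$ are the coefficients at $o$.
\end{lemma}

\begin{proof}
A section on $bY_i$ is determined by its expansion at any one point. So $(*)$ expresses each coefficient at one marked point of $Y_i$ through those at any other. Crossing a node multiplies all coefficients by the transition matrix. Following a loop, we obtain $s(o)=\gamma^{-1}\sum c_\alpha s_\alpha$, where $\gamma^{-1}$ is the product of the transition matrices that we met.
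\end{proof}

\begin{lemma}\label{lem:aux}
There are a point $o\in P$, an integer $c\geq1$ and, for infinitely many $n$, a tuple $s\in\cH_{n,c}^M$ with $(1-\delta)N\le M\le N$, such that
\begin{enumerate}
\item[(a)] some $M\times M$ minor of $s(o)$ equals $1$;
\item[(b)] at every point of $P$ we have $\|s_\alpha\|\le C_\alpha^n$, with $C_\alpha$ independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $k$ and points $o_i\in P_1\cap Y_i$. List the components of $Y$ in an infinite periodic sequence, with $Y_i$ occurring $m_i$ times in each period. Consider one term $Y_i$ of the sequence, and let $B=\sum b_jY_j$ be the sum of the preceding terms. \emph{Select} the coefficients of $z^aw^{b_i}$ at $o_i$ for
\[
0\le a\le(kL-B)\cdot Y_i.
\]
After $u$ full periods, the upper bound is $(k-u)L\cdot Y_i+O(1)$. So the total number of selected coefficients is $T=\frac12k^2L^2+O(k)$.

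For $s\in\cH_{n,k}$ let $\|s\|_0$ be the largest norm of a selected coefficient. Call a coefficient at a marked point \emph{controlled} if, for some $C'$, its norm is at most $C'^n\|s\|_0$ for all $n\geq1$ and all $s$. We claim that all coefficients are controlled.

Take a term $Y_i$ and its divisor $B$ as above. Assume inductively that, for every $j$, the coefficients of order less than $b_j$ along $Y_j$ are controlled. Consider a section of $L^k$ on $(b_i+1)Y_i$ for which the following coefficients vanish:
\begin{itemize}
\item those of order less than $b_i$ along $Y_i$;
\item at each node in $Y_i\cap Y_j$, those of order less than $b_j$ along $Y_j$;
\item those selected at this step.
\end{itemize}
It is a section of $L^k(-B)|_{Y_i}$ whose vanishing order at $o_i$ exceeds the degree, so it is zero. For $s$, the three kinds of coefficients are controlled, because a change of frame at a node costs at most $C^n$. By $(*)$, the coefficients of order $b_i$ along $Y_i$ are controlled too. This proves the claim.

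In particular the selected coefficients embed $\cH_{n,k}$ in $W_n^T$. Write a basis as the columns of a matrix with $TN$ rows, and choose a maximal minor of largest absolute value. By Cramer's rule we can change the basis so that this submatrix is the identity and all entries have size at most $1$. One of the $T$ blocks of $N$ rows contains $M\ge\dim\cH_{n,k}/T$ rows of the submatrix. By Lemma \ref{lem:RR} we have $M\ge(1-\delta)N$, provided that $k$ was chosen large enough. The same block occurs for infinitely many $n$; say it is the coefficient of index $\beta$ at $o$. We have found $s'\in\cH_{n,k}^M$ which satisfies (b) and for which $s'_\beta$ has a minor equal to $1$.

Finally we turn this coefficient into a value by differentiating. The operator
\[
f\mapsto\frac1{\beta_1!\,\beta_2!}\,\partial_z^{\beta_1}\partial_w^{\beta_2}(f/x_1^k)
\]
is a rational differential operator from $L^k$ to $\cO_X$, regular at $o$. Since $\pi$ is finite over a neighbourhood of $\pi(o)$, some $L^c$ has a section that takes the value $1$ at $o$ and clears the poles of this operator. The product is a regular differential operator $\mathcal D\colon L^k\to L^c$. Through the connection it maps $\cH_{n,k}$ to $\cH_{n,c}$, acting entry by entry in horizontal frames. Then $s=\mathcal Ds'$ satisfies $s(o)=s'_\beta$, and each of its coefficients is a fixed linear combination of those of $s'$.
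\end{proof}

\subsection{A doubling inequality}
Remove from the affine plane $\{x_1\ne0\}$ the finitely many lines $x_0=tx_1$ that contain the image of a contracted curve. All of them have $t\neq0$. The preimage $U_1$ of what remains is finite over it, hence affine, and $U_1\subset U$. For $q\in P_1\cap Y_i$ we can therefore choose on $U_1$:
\begin{itemize}
\item a morphism $\xi_q\colon E\to\cO^r$ that restricts to the horizontal trivialization on $Y_i$;
\item a function $\sigma_q$ with $\sigma_q(q)=1$ that vanishes on every $Y_j$ with $j\ne i$.
\end{itemize}
Make the symmetric choices for $P_2$.

Choose $r_0<1$ so small that the following holds at each $q\in P\cap Y_i$. The coordinates identify a neighbourhood of $q$ in $X(\overline K)$ with the bidisc $|z|,|w|\le r_0$. On it $\xi_q$, $\sigma_q$ and the horizontal frame converge, $|\sigma_q|\ge\frac12$, and $x_0$ is $w^{m_i}$ times a unit. (Horizontal frames have a positive radius of convergence over a $p$-adic field too, since $|1/j!|\le p^j$.) For large $R$ put
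\[
\Delta_R=\bigcup_i\ \bigcup_{q\in P\cap Y_i}\{|z|\le r_0,\ |w|^{m_i}\le e^{-R}\}.
\]
Let $\theta\Delta_R$ be the same union with all radii multiplied by $\theta$. Norms of sections on these sets are computed in the horizontal frames.

\begin{lemma}\label{lem:doubling}
There are constants $C$ and $R_0$ such that
\[
\|s\|_{\Delta_R}\le\theta^{-C(1+k+n/R)}\,\|s\|_{\theta\Delta_R}
\]
for all $n,k\ge0$, $s\in\cH_{n,k}$, $R\ge\max(R_0,\sqrt n)$ and $0<\theta\le\frac12$.
\end{lemma}

\begin{proof}
By Hadamard's three circles theorem, $\log\|s\|_{\theta\Delta_R}$ is convex in $\log\theta$. So it is enough to treat $\theta=\frac12$.

Let $y\in\Delta_R$ lie, say, in the bidisc at $q\in P_1\cap Y_i$. Then $t=(x_0/x_1)(y)$ has size at most $Ce^{-R}$. The curve $Z=\{x_0=tx_1,\ x_1\ne0\}$ lies in $U_1$ and is finite over the line with coordinate $x_2/x_1$. For an integer $J\geq 0$, consider the regular map
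\[
F=\sigma_q^J\cdot\Sym^n(\xi_q)(s/x_1^k)\colon U_1\to W_n.
\]
Fix a small $r_1\in|K^*|$. By the maximum principle on $Z$, there is $y'\in Z$ with $|x_1/x_2|=r_1$ at $y'$ and $\|F(y)\|\le\|F(y')\|$. (In the $p$-adic case, apply the maximum principle to the coefficients of the characteristic polynomials of the entries of $F$ over the line.)

At $y'$ we have $|x_0/x_2|=r_1|t|$. If $r_1$ is small enough, $y'$ therefore lies in the bidisc at some point of $P_2\cap Y_j$, with $|z|=r_1$ and $|w|^{m_j}\le Cr_1e^{-R}$. Here $C$ does not depend on $r_1$, so we can fix $r_1$ such that $y'\in\frac12\Delta_R$.

Put $\varepsilon=\exp(-R/(2\max m_l))$. The functions $\sigma_q$ and $\xi_q$ are analytic and bounded on the fixed region where $|z|=r_1$ and $|w|$ is small. For $R_0$ large we thus have $\|\xi_q(y)-1\|\le\varepsilon$, and
\[
\|\xi_q(y')-1\|\le\varepsilon\quad\text{if }j=i,\qquad\qquad|\sigma_q(y')|\le\varepsilon\quad\text{if }j\ne i.
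\]
Since $n\le R^2$, the $n$-th symmetric power of a matrix within $\varepsilon$ of $1$ changes norms by a factor of at most $2$. Consequently
\[
\|s(y)\|\le2^{J+1}\|F(y')\|\le 2^{J+1}r_1^{-k}\max\bigl(2C^J,\ \varepsilon^JC^n\bigr)\,\|s(y')\|.
\]
We can make $\varepsilon^JC^n\le1$ with $J=O(1+n/R)$, and the lemma follows.
\end{proof}

\subsection{Boundedness of the monodromy}\label{sec:bounded}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Take $o$, $c$ and $s$ from Lemma \ref{lem:aux}, with $n$ large. Let $\mu(x)$ be the minor of $s(x)$ for which $\mu(o)=1$. Put
\[
R=n^{0.9},\qquad Q=\lceil\exp(n^{0.3})\rceil,
\]
and choose $\eta\in K$ with $e^{-R-C}\le|\eta|\le e^{-R}$. The bidisc of radius $|\eta|$ at $o$ lies in $\Delta_R$. We shall use the grid $\eta^2\{1,\dots,Q\}^2$ inside it. Note that $|\eta|Q\le e^{-R/2}$.

\subsubsection*{Step 1. At each grid point, a change of frame makes $s$ small}
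Lemma \ref{lem:doubling} gives $\|s\|_{\Delta_n}\le C_1\|s\|_{\frac12\Delta_n}$ with $C_1$ independent of $n$. By Cauchy's estimates, the terms of $s$ beyond some fixed total degree contribute at most $\|s\|_{\Delta_n}/2C_1$ on $\frac12\Delta_n$. The finitely many remaining terms are bounded by Lemma \ref{lem:aux}(b). Hence
\[
\|s\|_{\Delta_n}\le C^n.
\]
Since $e^{-n}\Delta_R\subset\Delta_n$, Lemma \ref{lem:doubling} with $\theta=e^{-n}$ now gives
\begin{equation}\label{eq:crude}
\|s\|_{\Delta_R}\le\exp(Cn^{1.1}).
\end{equation}

Invariants satisfy a better bound. If $I$ is a homogeneous $\SL_r$-invariant polynomial of degree $j\geq1$ on $W_n^M$, then $I(s)\in\cH_{0,cj}$ is a scalar section. For it the term $n/R$ in Lemma \ref{lem:doubling} is absent, and so
\[
\|I(s)\|_{\Delta_R}\le e^{Cnj}\,\|I(s)\|_{\Delta_n}\le C^{nj}\|I\|.
\]
By Lemma \ref{lem:KN}, for each grid point $x$ there is $g_x\in\SL_r(K)$ with $\|g_xs(x)\|\le C^n$.

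\subsubsection*{Step 2. At least half of the grid points have $\|g_x\|\le\exp(n^{0.2})$}
At any other grid point, \eqref{eq:crude} and Lemma \ref{lem:minor} with $A=Cn^{0.1}$ give
\[
|\mu(x)|\le\exp(-\tfrac12\delta Nn^{1.2}).
\]
On the whole bidisc, $|\mu|\le\exp(CNn^{1.1})$. If there were $Q^2/2$ such points, Lemma \ref{lem:interp} with $\ell=N\lceil\sqrt n\rceil$ would give
\[
1=|\mu(o)|\le\exp(CNn^{0.8})\Bigl(\exp(-\tfrac12\delta Nn^{1.2})+8\exp(CNn^{1.1}-\tfrac12Nn^{1.4})\Bigr).
\]
This is false for large $n$.

\subsubsection*{Step 3. One change of frame makes all coefficients small}
As $K$ is locally compact, the matrices of norm at most $\exp(n^{0.2})$ are covered by $\exp(Cn^{0.2})$ sets of diameter $\exp(-rn^{0.2})$. So there is a set $\cG$ of at least $Q^2\exp(-Cn^{0.2})$ grid points whose matrices $g_x$ all lie in one of these sets. Let $g$ be one of these matrices. For $x\in\cG$, the matrix $gg_x^{-1}=1+(g-g_x)g_x^{-1}$ has norm at most $C$, and therefore $\|gs(x)\|\le C^n$.

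On the whole bidisc, $\|gs\|\le\exp(Cn^{1.2})$. Apply Lemma \ref{lem:interp} to the entries of $gs$, with $\ell=\lceil\sqrt n\rceil$. For $\alpha_1,\alpha_2<\ell$, the coefficients at $o$ satisfy
\begin{align*}
\|gs_\alpha\|&\le|\eta|^{-2|\alpha|}\exp(Cn^{0.8})\Bigl(C^n+8\exp(Cn^{1.2}-\tfrac12n^{1.4})\Bigr)\\
&\le\exp\bigl(Cn+3|\alpha|n^{0.9}\bigr),
\end{align*}
where $C$ is independent of $\alpha$.

\subsubsection*{Step 4. The group $\Gamma$ is bounded}
Fix $\gamma\in\Gamma$. By Lemma \ref{lem:loop}, $g\gamma s(o)=\sum c_\alpha\,gs_\alpha$, a finite sum whose scalars do not depend on $n$. Step 3 thus provides a constant $A$, \emph{independent of $\gamma$}, such that
\[
\|s(o)\|\le e^{An}\quad\text{and}\quad\|g\gamma s(o)\|\le e^{An}
\]
for all sufficiently large $n$ in our sequence. Since $\mu(o)=1$, Lemma \ref{lem:minor} gives $\log\|g\gamma\|\le(A+C)/\delta$. The case $\gamma=1$ bounds $g$ in the same way, and so bounds $g^{-1}$. Hence $\gamma=g^{-1}(g\gamma)$ is bounded independently of $\gamma$. This contradicts $|\lambda|\ne1$.
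\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\rho$. Of assumption (1) we use only that $\rho$ has finite monodromy on each $\widehat Y_i^o$.

\subsubsection*{Step 1. Reduction to a surface}
Cut $X$ by $d-2$ general members of a very ample multiple of $H$. By (F1) this does not change the image of $\rho$. Each curve cut out on $Y_i$ has a dense open subset in the smooth locus of $Y_i^o$, so the finiteness of the monodromy is preserved. We may thus assume that $X$ is a surface, that $Y^2>0$ and, by (2), that $Y$ avoids the singular points of $D$.

Let $B_y$ be a small ball around a point $y\in Y$. Then $\rho$ has finite monodromy on $B_y\cap U$. This is clear if $y\notin D$. If $y\in D$, then $\pi_1(B_y\cap U)=\Z$, and a small loop around $y$ on a branch of $Y$ represents a nonzero element. That loop lifts to some $\widehat Y_i^o$, so its image under $\rho$ has finite order.

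\subsubsection*{Step 2. Separating $Y$ from the boundary}
Let $\Gamma'\subset\rho(\pi_1(U))$ be a subgroup of finite index as in (F4). Compactify and blow up the corresponding finite \'etale cover of $U$. This gives a generically finite morphism $\tau\colon X'\to X$ from a smooth projective surface, such that $\tau^{-1}(Y\cup D)$ has simple normal crossings and the pulled back local system has monodromy group $\Gamma'$.

Since $\Gamma'$ is torsion free, this local system is trivial on each $\tau^{-1}(B_y\cap U)$. It therefore extends across every component of $\tau^{-1}(D)$ that meets $\tau^{-1}(Y)$. Let $D'$ be the union of the remaining components. We obtain a representation $\rho'$ of $\pi_1(X'-D')$ with image $\Gamma'$, and $D'$ is disjoint from $\tau^{-1}(Y)$. Each component of $\tau^{-1}(Y)$ either dominates some $Y_i$ or lies in some $\tau^{-1}(B_y)$. In both cases $\rho'$ has finite, hence trivial, monodromy on it.

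As $(\tau^*Y)^2>0$, some connected component $Y'=\bigcup Y'_i$ of $\tau^{-1}(Y)$ supports a divisor of positive square. The largest eigenvalue of the matrix $(Y_i'\cdot Y_j')$ is then positive. By the Perron--Frobenius theorem it has an eigenvector with positive entries. A rational approximation gives integers $m_i>0$ such that $\sum m_iY_i'$ has positive degree on every $Y'_j$. By (F2) we may take this divisor to be base point free.

\subsubsection*{Step 3. Conclusion}
Apply Proposition \ref{prop:core} to $\rho'\oplus(\det\rho')^{-1}$. All eigenvalues of elements of $\Gamma'$ are roots of unity, so they equal $1$ by the choice of $\Gamma'$. By Kolchin's theorem, $\Gamma'$ is nilpotent.

Suppose that $\Gamma'\neq1$. Being finitely generated, infinite and nilpotent, $\Gamma'$ maps onto $\Z$. Composing with $j\mapsto\operatorname{diag}(2^j,2^{-j})$ gives a representation of $\pi_1(X'-D')$ that is trivial on every $\pi_1(Y_i')$ and has $2$ as an eigenvalue. This contradicts Proposition \ref{prop:core}. Hence $\Gamma'=1$, and $\rho$ has finite image.
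\end{proof}

Finitely generated linear groups are residually finite, and the proof used (1) only through $\rho$. So it also gives the profinite variant noted in \cite{Hao21}.

\begin{corollary}
Theorem \ref{thm:main} remains true if, in {\rm(1)}, the group $\pi_1(U)$ is replaced by its profinite completion.
\end{corollary}

\end{document}
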